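\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\title[The probability of generating an algebra]{An elementary proof of the product formula
for the probability of generating an algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\mspec}{m-Spec}

\begin{document}

\begin{abstract}
Let $R$ be an order in a number field. Kravchenko, Mazur and Petrenko proved that the points of
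$R^n$ at which the values of finitely many polynomials generate the unit ideal have a density,
equal to the product of the local densities. They deduced a product formula for the probability
that random elements generate an $R$-algebra. We give a short proof of both theorems in full
generality. It needs no counting modulo ideals of $R$, and neither the Weil nor the Lang--Weil
estimate. Apart from basic algebra, the only fact we quote is that a Dedekind zeta-function has
a pole at~$1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $R$ be an order in a number field and let $A$ be an associative unital $R$-algebra with a
basis of $m$ elements over $R$. Write $\Gen_k(A,R)$ for the set of $k$-tuples in $A^k$ whose
monomials, $1$ included, span $A$ over $R$. How likely is a random $k$-tuple to lie in this set?
Kravchenko, Mazur and Petrenko \cite{kmp} showed that its density is
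\begin{equation}\label{intro}
\prod_{\p\in\mspec R}\frac{|\Gen_k(A/\p A,R/\p)|}{|R/\p|^{mk}},
\end{equation}
a product over the maximal ideals of $R$. After computing the local factors they found, for
instance, that two random matrices generate $\M_3(\Z)$ with probability
$\zeta(2)^{-2}\zeta(3)^{-1}$.

Formula (\ref{intro}) is Theorem~\ref{gendensity} below. It comes from the main theorem of
\cite{kmp}, restated here as Theorem~\ref{main}: for arbitrary $f_1,\ldots,f_s\in
R[x_1,\ldots,x_n]$, the set of $a\in R^n$ with $f_1(a)R+\ldots+f_s(a)R=R$ has density
\[ \prod_{\p\in\mspec R}\left(1-\frac{t_\p}{|R/\p|^n}\right),\]
where $t_\p$ counts the common zeros of the $f_i$ modulo $\p$.

The proof in \cite[Section 4]{kmp} goes through twelve auxiliary statements and has two parts.
For polynomials without a common factor, the sieve of Ekedahl \cite{ekedahl} and Poonen
\cite{poonen} is carried out over $R$, by a double induction involving factorizations and
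resultants. For polynomials with a common factor one must show that the product is zero. This is
deduced from an estimate of Lang--Weil type and from the fact that absolute irreducibility is
preserved modulo almost all primes. Our proof is simpler in three respects.

\begin{itemize}
\item The case $R=\Z$ implies both theorems for every order (Proposition~\ref{reduction}).
Thus all counting is done modulo rational primes.

\item Over $\Z$ we separate cases according to whether $\sum_p t_p/p^n$ diverges or converges.
In the first case the theorem is immediate. In the second, convergence itself takes care of
the primes up to the size of the cube, so no upper bound for $t_p$ has to be proved. The larger
primes need one change of variables and one B\'ezout identity (Proposition~\ref{large}).

\item To obtain that identity we must know that a common factor forces divergence. Instead of the
Lang--Weil estimate we use a crude lower bound for the number of points on a plane curve
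(Lemma~\ref{curve}). It has no irreducibility hypothesis, and we prove it in about a page with a
single auxiliary polynomial.
\end{itemize}

Section~\ref{prelim} recalls two classical facts. In Section~\ref{statements} we state the
theorems, reduce them to $\Z$, and discuss earlier work. Section~\ref{proofs} contains the proof
over $\Z$.

\section{Preliminary results}\label{prelim}
{\em The letter $p$ always denotes a prime number, and $n,N$ denote positive integers.
Degree means total degree unless a variable is named.}

\begin{definition}{\rm
Let $\Z(N)=\{-N,\ldots,N\}$. For $X\subseteq\Z^n$ put
\[\mu_N(X)=\frac{|X\cap\Z(N)^n|}{(2N+1)^n}.\]
The density $\den(X)$ is $\lim_{N\to\infty}\mu_N(X)$, provided the limit exists.}
\end{definition}

\begin{lemma}\label{zeros}
A non-zero $h\in\Z[x_1,\ldots,x_n]$ has $O(N^{n-1})$ zeros in $\Z(N)^n$.
\end{lemma}
\begin{proof}
This is clear for $n=1$. For $n>1$, the leading coefficient of $h$ with respect to $x_n$ vanishes
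at $O(N^{n-2})$ points of $\Z(N)^{n-1}$, by induction. Above each of the other points there are
at most $\deg h$ zeros.
\end{proof}

The next lemma goes back to Kronecker.

\begin{lemma}\label{kronecker}
Let $u\in\Z[y]$ be non-constant. Then $\sum 1/p=\infty$, where $p$ runs over the primes modulo
which $u$ has a root.
\end{lemma}
\begin{proof}
Let $L=\Q(\alpha)$, where $u(\alpha)=0$. The zeta-function
$\zeta_L(s)=\prod_\q(1-\N(\q)^{-s})^{-1}$, where $\q$ runs over the primes of $L$ and $\N(\q)$ is
the norm, tends to infinity as $s\to1^+$ \cite[VII, (5.11)]{neukirch}. Hence
$\sum_\q 1/\N(\q)=\infty$. At most $[L:\Q]$ primes $\q$ lie over a given $p$, and
$\sum_p p^{-2}$ converges. So the sum of $1/p$ over the primes of the form $p=\N(\q)$ diverges.
If such a $p$ does not divide the leading coefficient of $u$, then $\alpha$ is $\q$-integral and
its residue is a root of $u$ in $\F_p$.
\end{proof}

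\section{The density of the set of generating tuples}\label{statements}
Let $R$ be an order in a number field and fix a basis $w_1,\ldots,w_d$ of $R$ over $\Z$. It
identifies $R^n$ with $\Z^{dn}$, so we may speak of the density of a subset of $R^n$. If $A$ is
free of rank $m$ over $R$, a basis of $A$ identifies $A^k$ with $R^{mk}$ in turn. For a maximal
ideal $\p$ of $R$ put $\F_\p=R/\p$ and $\N(\p)=|\F_\p|$. The following are Theorems 3.2 and 3.3 of
\cite{kmp}. In both, the existence of the density is part of the assertion.

\begin{theorem}\label{gendensity}
For every $R$-algebra $A$ which is free of finite rank $m$ over $R$, and every $k\geq1$,
\[\den(\Gen_k(A,R))=\prod_{\p\in\mspec R}\frac{|\Gen_k(A/\p A,\F_\p)|}{\N(\p)^{mk}}.\]
\end{theorem}

\begin{theorem}\label{main}
Let $T$ be any finite subset of $R[x_1,\ldots,x_n]$. Denote by $S(T)$ the set of $a\in R^n$ for
which the values $f(a)$, $f\in T$, generate the unit ideal, and by $t_\p$ the number of common
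zeros of $T$ in $\F_\p^n$. Then
\[\den(S(T))=\prod_{\p\in\mspec R}\left(1-\frac{t_\p}{\N(\p)^n}\right).\]
\end{theorem}

We reduce both theorems at once to the case $R=\Z$ of Theorem~\ref{main}, by restriction of
scalars.

\begin{proposition}\label{reduction}
Assume Theorem~\ref{main} for the ring $\Z$. Let $\mathcal F$ be a possibly infinite subset of
$R[x_1,\ldots,x_n]^m$. Let $S$ be the set of $a\in R^n$ for which the vectors $F(a)$,
$F\in\mathcal F$, generate the $R$-module $R^m$, and let $s_\p$ be the number of $a\in\F_\p^n$
for which they span $\F_\p^m$. Then $\den(S)=\prod_\p s_\p/\N(\p)^n$.
\end{proposition}
\begin{proof}
Let $Q_a$ be the quotient of $R^m$ by the submodule generated by the $F(a)$. As an abelian group,
it is the quotient of $\Z^{dm}$ by the span of the vectors $w_jF(a)$. The entries of these vectors
are integer polynomials in the $dn$ coordinates of $a$. The determinants of all $dm$-tuples of
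these polynomial vectors generate an ideal, which has a finite generating set $T$ by Hilbert's
basis theorem. For $a\in R^n=\Z^{dn}$ and a prime $p$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $a$ is not a common zero of $T$ modulo $p$;
\item $Q_a=pQ_a$;
\item $Q_a=\p Q_a$ for every maximal ideal $\p$ containing $p$.
\end{enumerate}
Indeed, (i) and (ii) both say that the $w_jF(a)$ span $\F_p^{dm}$. Clearly (ii) implies (iii).
If (ii) fails, then the finite $R$-module $Q_a/pQ_a$ has a simple quotient $R/\p$ with $p\in\p$,
so (iii) fails.

The finitely generated group $Q_a$ is zero exactly when (ii) holds for all $p$. Thus $S$ is the
subset $S(T)$ of $\Z^{dn}$, and $\den(S)=\prod_p(1-t_p/p^{dn})$ by assumption. The factor at $p$
is the proportion of classes in $(R/pR)^n$ which satisfy (iii). The homomorphism
$(R/pR)^n\to\prod_{\p\ni p}\F_\p^n$ is onto by the Chinese Remainder Theorem, so this proportion
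is $\prod_{\p\ni p}s_\p/\N(\p)^n$. All factors lie in $[0,1]$, so they may be regrouped freely.
\end{proof}

Taking $m=1$ gives Theorem~\ref{main} for $R$. To get Theorem~\ref{gendensity}, take $n=mk$ and
let $\mathcal F$ consist of the maps $A^k\to A$ defined by the monomials in $k$ non-commuting
variables. Since multiplication is $R$-bilinear, the coordinates of these maps are polynomials
over $R$, and their reductions describe the same monomials on $A/\p A$.

For two coprime polynomials over $\Z$, Theorem~\ref{main} is due to Ekedahl \cite{ekedahl} and, with
more general boxes, to Poonen \cite{poonen}. Bodin and D\`ebes \cite{bd} adapt Poonen's proof to
several coprime polynomials, and T\'oth \cite{toth} studies the error term under a positivity
hypothesis. Demangos and Longhi \cite{dl} suggest that the simplest route to Ekedahl's theorem is
to combine the local-global principle of Poonen and Stoll \cite{ps} with Bhargava's tail estimate
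\cite[Theorem 3.3]{bhargava}, which is proved by elimination theory. Bright, Browning and Loughran
\cite[Section 3]{bbl} derive that principle for number fields from the rational case, and quote a
number field version of the tail estimate. Behajaina, D\`ebes and Widmer \cite{bdw} apply Poonen's
method to the integers of global fields ordered by Weil height. These versions of the formula
assume that the common zeros have codimension at least two. Theorem~\ref{main} does not, and
codimension one does occur for algebras: two matrices generate $\M_2(\Z)$ exactly when the
determinant of their commutator is a unit \cite[Section 8]{kmp}.

\section{Proof of Theorem \ref{main}}\label{proofs}
By Proposition~\ref{reduction} it remains to treat $R=\Z$. We first show that one smooth point on
a plane curve over $\F_p$ forces many points.

\begin{lemma}\label{curve}
For every $k\geq1$ there is $c>0$ with the following property. Let $p$ be any prime and let
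$g\in\F_p[x,y]$ have degree $k$ and coefficient $1$ at $y^k$. If $g(0,y)$ has a simple root
$b\in\F_p$, then $g(a,y)$ has a root in $\F_p$ for at least $cp$ values $a\in\F_p$.
\end{lemma}
\begin{proof}
We construct a non-zero polynomial of degree at most $rp+O(1)$ which is divisible by $(x-a)^{r+1}$
whenever $g(a,y)$ has no root. Here $r$ and the implied constant depend only on $k$.

Write $g_x,g_y$ for the partial derivatives of $g$, and consider the derivation
\[\delta=g_y\frac{\partial}{\partial x}-g_x\frac{\partial}{\partial y}.\]
For a moment regard the coefficients of $g$, other than that of $y^k$, as indeterminates. Let $B$
be the polynomial ring over $\Z$ in these indeterminates and $x,y$. Let $v$ be the vector listing
the monomials $x^iy^j$ with $i+j\leq2k$. As $B$ is Noetherian, some $\delta^rv$ is a $B$-linear
combination of $v,\delta v,\ldots,\delta^{r-1}v$. Specializing this relation to the given $g$, we
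obtain an operator
\[D=\delta^r+\beta_{r-1}\delta^{r-1}+\ldots+\beta_0,\qquad \beta_i\in\F_p[x,y],\]
on $\F_p(x,y)$, where $r$ depends only on $k$ and the degrees of the $\beta_i$ are bounded in
terms of $k$. It has the following properties.
\begin{enumerate}[\rm (a)]
\item $D$ kills all polynomials of degree at most $2k$. It commutes with multiplication by $g$ and
by $p$-th powers, since $\delta$ kills these.
\item $D$ raises the degree of a rational function (that of the numerator minus that of the
denominator) by at most a constant $e=e(k)$, since partial derivatives do not raise it.
\item For polynomials $u$ and $w\neq0$, the function $w^{r+1}D(u/w)$ is a polynomial congruent to
$r!\,(-\delta w)^ru$ modulo $w$. This follows by iterating the rule
$\delta(u/w^i)=(w\,\delta u-iu\,\delta w)/w^{i+1}$.
\end{enumerate}
The polynomial $\Delta(x,y,z)=(g(x,z)-g(x,y))/(z-y)$ has degree $k-1$. Put
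\[\kappa=\Delta(x,y,y^p),\qquad q=x^p-x,\qquad F=q^{r+1}D(\kappa/q).\]
Then $F$ is a polynomial by (c). Let $\overline F\in\F_p[x,y]$ be its remainder on division by
$g$, viewed as a monic polynomial in $y$ over $\F_p[x]$.

\vspace{2mm}\noindent
{\bf The degree of $\overline F$ is at most $rp+k+e$.} Summing a geometric progression gives
\[\frac{\kappa}{q}=\sum_{i=1}^{k-1}\frac{x^{i-1}\kappa}{x^{ip}}
+\frac{\kappa}{x^{(k-1)(p-1)}\,q}.\]
The $i$-th summand is a combination of the $p$-th powers $(y^j/x^i)^p$ whose coefficients are
polynomials of degree at most $2k$. So $D$ kills it, by (a). Since $\deg\kappa\leq(k-1)p$, the
last term has degree less than $k-p$. By (b), $\deg F\leq(r+1)p+k-p+e$. Finally,
$\deg\overline F\leq\deg F$, because division by $g$ replaces $y^k$ by terms of degree at
most~$k$.

\vspace{2mm}\noindent
{\bf If $p>r$ then $\overline F\neq0$.} We have $\delta q=-g_y$ and
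$\kappa(0,b)=\Delta(0,b,b)=g_y(0,b)$. Both $g$ and $q$ vanish at $(0,b)$, so (c) yields
\[\overline F(0,b)=F(0,b)=r!\,g_y(0,b)^{r+1}\neq0.\]

\noindent
{\bf If $a\in\F_p$ and $g(a,y)$ has no root in $\F_p$, then $(x-a)^{r+1}$ divides $\overline F$.}
In this case $g(a,y)$ is coprime to $y^p-y$. It divides
\[g(a,y)^p-g(a,y)=g(a,y^p)-g(a,y)=(y^p-y)\,\kappa(a,y),\]
hence it divides $\kappa(a,y)$. Thus $\kappa=gu_1+(x-a)u_2$ for some polynomials $u_1,u_2$.
With $w=q/(x-a)$ we get from (a) that
\[F=g\cdot q^{r+1}D(u_1/q)+(x-a)^{r+1}\cdot w^{r+1}D(u_2/w).\]
By (c), $F$ lies in the ideal generated by $g$ and $(x-a)^{r+1}$. The claim follows, as taking
remainders is $\F_p[x]$-linear.

\vspace{2mm}
Consequently, for $p>r$ there are at most $(rp+k+e)/(r+1)$ values of $a$ for which $g(a,y)$ has no
root, and so at least $(p-k-e)/(r+1)$ for which it has one. This proves the lemma for all $p$
above a bound depending on $k$. For the other primes the value $a=0$ suffices, once $c$ is small
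enough.
\end{proof}

\begin{remark}{\rm
The statement of Lemma~\ref{curve} is a weak consequence of Weil's bound. Counting points by an
auxiliary polynomial with zeros of high order, treating $p$-th powers as constants, is Stepanov's
idea \cite{stepanov}. The use of the divided difference $\Delta$ to detect roots outside $\F_p$
comes from Schmidt's form of that method \cite[Chapter III]{schmidt}, and related Wronskian
arguments appear in \cite{sv} and \cite{cz}. The proof above is short because a positive
proportion of the values $a$ is enough. This lets one operator of bounded order serve all primes,
and lets us check non-vanishing at a single point.}
\end{remark}

From now on we write the $n$ variables as $x=(x_1,\ldots,x_{n-1})$ and $y=x_n$. We call a non-zero
polynomial in $\Z[x,y]$ {\bf regular} if its degree in $y$ equals its total degree. Its leading
coefficient in $y$ is then an integer. Both degrees are additive, so every divisor of a regular
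polynomial is regular.

\begin{proposition}\label{diverge}
Let $g\in\Z[x,y]$ be regular and irreducible in $\Q(x)[y]$, and let $z_p$ be the number of its
zeros in $\F_p^n$. Then $\sum_p z_p/p^n=\infty$.
\end{proposition}
\begin{proof}
Let $\ell$ be the leading coefficient of $g$ in $y$. The discriminant of $g$ with respect to $y$
is a non-zero polynomial in $x$, so it takes a value $\lambda\neq0$ at some $a\in\Z^{n-1}$. Let
$P$ be the set of primes $p\nmid\ell\lambda$ modulo which $g(a,y)$ has a root. Such a root is
simple, and $\sum_{p\in P}1/p=\infty$ by Lemma~\ref{kronecker}.

Let $p\in P$. For each $v\in\F_p^{n-1}$ apply Lemma~\ref{curve} to
$\ell^{-1}g(a+tv,y)\in\F_p[t,y]$. We find at least $(cp-1)p^{n-1}$ pairs
$(t,v)\in\F_p^\times\times\F_p^{n-1}$ for which $g(a+tv,y)$ has a root in $\F_p$. Each point of
$\F_p^{n-1}$ equals $a+tv$ for exactly $p-1$ pairs with $t\neq0$. Hence
$z_p\geq\frac c2p^{n-1}$ for all $p\in P$ with $p\geq2/c$, and the series diverges.
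\end{proof}

Fix a finite set $T\subset\Z[x,y]$, and let $E_p\subseteq\Z^n$ be the set of its common zeros
modulo $p$. It is a union of $t_p$ residue classes. In the next proof, the change of variables
is the one used in Noether normalization, and the final count is the basic step of the sieve of
Ekedahl and Poonen (see \cite[Lemma 5.1]{poonen}).

\begin{proposition}\label{large}
If $\sum_p t_p/p^n$ converges, then $\mu_N\bigl(\bigcup_{p>N}E_p\bigr)=O(1/N)$.
\end{proposition}
\begin{proof}
Some $f\in T$ is non-zero, since otherwise $t_p=p^n$ for all $p$. Choose $v\in\Z^{n-1}$ such that
the homogeneous part of $f$ of highest degree takes a value $\ell\neq0$ at $(v,1)$. Then
$f(x+yv,y)$ is regular with leading coefficient $\ell$. This change of variables is invertible
over $\Z$, so it preserves each $t_p$. The new coordinates of the points of $\Z(N)^n$ lie in
$\Z(CN)^n$ for a fixed integer $C$. We may therefore assume that $f$ is regular, provided we show
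that $\bigcup_{p>N}E_p$ has $O(N^{n-1})$ points in $\Z(CN)^n$.

Suppose that the elements of $T$ have a common irreducible factor $g$ in $\Q(x)[y]$. By Gauss's
lemma we can scale $g$ so that it lies in $\Z[x,y]$ and divides them there. Then $g$ is regular,
as it divides $f$, and $t_p\geq z_p$. This contradicts Proposition~\ref{diverge}. Thus $T$
generates the unit ideal of $\Q(x)[y]$. Clearing denominators, we find a non-zero $h\in\Z[x]$ in
the ideal of $\Z[x,y]$ generated by $T$.

Let $N>|\ell|$. If $(a,b)\in\Z(CN)^{n-1}\times\Z(CN)$ lies in $E_p$, then $p$ divides $h(a)$ and
$f(a,b)$. By Lemma~\ref{zeros}, only $O(N^{n-1})$ points $(a,b)$ have $h(a)=0$. Now fix $a$ with
$h(a)\neq0$. Since $|h(a)|\leq N^{O(1)}$, only $O(1)$ primes $p>N$ divide $h(a)$. Modulo each of
them $f(a,y)$ has at most $\deg f$ roots, because $p\nmid\ell$, and each root lifts to at most
$2C+1$ values of $b$. So each of the $O(N^{n-1})$ choices of $a$ contributes $O(1)$ points.
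\end{proof}

\begin{proof}[{\rm\bf Proof of Theorem \ref{main} for $R=\Z$}]
The set $S=S(T)$ is the complement of $\bigcup_pE_p$. It is contained in the complement $S_M$ of
$\bigcup_{p\leq M}E_p$. The set $S_M$ is periodic, and by the Chinese Remainder Theorem its
density is $\Pi_M=\prod_{p\leq M}(1-t_p/p^n)$. Put $\Pi=\lim_{M\to\infty}\Pi_M$. Then
\[\limsup_{N\to\infty}\mu_N(S)\leq\Pi.\]
If $\sum_pt_p/p^n$ diverges, then $\Pi=0$ and we are done.

Suppose that the series converges. For $p\leq N$, a residue class modulo $p$ has at most
$2(2N+1)/p$ elements in $\Z(N)$, so $\mu_N(E_p)\leq2^nt_p/p^n$. Together with
Proposition~\ref{large} this gives
\[\mu_N(S)\geq\mu_N(S_M)-2^n\sum_{p>M}\frac{t_p}{p^n}-O(1/N).\]
Letting first $N$ and then $M$ tend to infinity, we get $\liminf_{N\to\infty}\mu_N(S)\geq\Pi$.
\end{proof}

By Proposition~\ref{reduction}, Theorems~\ref{gendensity} and \ref{main} now hold for every
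order $R$.

\begin{thebibliography}{99}

\bibitem{bdw} A.~Behajaina, P.~D\`ebes and M.~Widmer, {\em Integral specializations of
polynomials: Hilbert irreducibility, coprimality, and density}, arXiv:2610.20165.

\bibitem{bhargava} M.~Bhargava, {\em The geometric sieve and the density of squarefree values of
invariant polynomials}, arXiv:1402.0031.

\bibitem{bd} A.~Bodin and P.~D\`ebes, {\em Coprime values of polynomials in several variables},
arXiv:2105.13883.

\bibitem{bbl} M.~Bright, T.~D.~Browning and D.~Loughran, {\em Failures of weak approximation in
families}, Compos. Math. {\bf 152} (2016), 1435--1475.

\bibitem{cz} P.~Corvaja and U.~Zannier, {\em Greatest common divisors of $u-1$, $v-1$ in positive
characteristic and rational points on curves over finite fields}, J. Eur. Math. Soc. {\bf 15}
(2013), 1927--1942.

\bibitem{dl} L.~Demangos and I.~Longhi, {\em Densities on Dedekind domains, completions and Haar
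measure}, arXiv:2009.04229.

\bibitem{ekedahl} T.~Ekedahl, {\em An infinite version of the Chinese remainder theorem},
Comment. Math. Univ. St. Paul. {\bf 40} (1991), 53--59.

\bibitem{kmp} R.~V.~Kravchenko, M.~Mazur and B.~V.~Petrenko, {\em On the smallest number of
generators and the probability of generating an algebra}, Algebra Number Theory {\bf 6} (2012),
243--291; arXiv:1001.2873.

\bibitem{neukirch} J.~Neukirch, {\em Algebraic Number Theory}, Springer, 1999.

\bibitem{poonen} B.~Poonen, {\em Squarefree values of multivariable polynomials}, Duke Math. J.
{\bf 118} (2003), 353--373.

\bibitem{ps} B.~Poonen and M.~Stoll, {\em The Cassels--Tate pairing on polarized abelian
varieties}, Ann. of Math. {\bf 150} (1999), 1109--1149.

\bibitem{schmidt} W.~M.~Schmidt, {\em Equations over Finite Fields: An Elementary Approach},
Lecture Notes in Math. 536, Springer, 1976.

\bibitem{stepanov} S.~A.~Stepanov, {\em On the number of points of a hyperelliptic curve over a
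finite prime field}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 33} (1969), 1171--1181.

\bibitem{sv} K.-O.~St\"ohr and J.~F.~Voloch, {\em Weierstrass points and curves over finite
fields}, Proc. London Math. Soc. (3) {\bf 52} (1986), 1--19.

\bibitem{toth} L.~T\'oth, {\em Counting $k$-tuples of positive integers such that the values of
several polynomials of $k$ variables are relatively prime}, arXiv:2609.28284.

\end{thebibliography}
\end{document}
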